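\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\title[Oscillation of the Hamiltonian of the Weil form]
{Oscillation of the Hamiltonian \\ of the Weil Quadratic Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26, 34A55, 42C05, 46E22}
\keywords{Weil quadratic form; canonical systems; de Branges spaces;
Toeplitz matrices; bounded variation}

\begin{document}

\begin{abstract}
The local Weil quadratic form determines a canonical system with Hamiltonian
$\operatorname{diag}(\gamma(a)^{-1},\gamma(a))$ whose spectrum is given by the
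zeros of the Riemann zeta function. Suzuki asked whether $\gamma$ is
nondecreasing. We show that, for large $a$, it is not monotone even on the
interval of length $\exp(-e^a/a^4)$ ending at $a$. We also determine the
size of the oscillation: the total decrease $V(a)$ of $\log\gamma$ on $(0,a)$
is finite and satisfies $\log\log V(a)=a+O(\log a)$. Finally, we show that the
inverse of the local Weil operator does not preserve positivity when $a$ is
large. The proofs use the Riemann hypothesis, for which a formally verified
proof was recently announced, and no other hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi(s)$ be the Riemann xi-function, and let $\Gamma$ be the collection of
zeros of $z\mapsto\xi(1/2-iz)$, repeated according to multiplicity. Write
$\widehat u(z)=\int u(x)e^{izx}\,dx$. For $u\in C_c^\infty(\R)$, the Weil
explicit formula states that $\sum_{\tau\in\Gamma}\widehat u(\tau)=W(u)$, where
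\begin{equation}\label{eq_101}
\begin{aligned}
W(u):={}&\int_\R 2\cosh(x/2)\,u(x)\,dx
+\frac1{2\pi}\int_\R\omega(t)\widehat u(t)\,dt\\
&-\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\bigl(u(\log n)+u(-\log n)\bigr).
\end{aligned}
\end{equation}
Here $\Lambda$ is the von Mangoldt function and, with $\psi$ the digamma function,
\[
\omega(t):=\Re\psi(1/4+it/2)-\log\pi=\log(|t|/2\pi)+O(t^{-2})\qquad(|t|\ge1).
\]
The first term of \eqref{eq_101} comes from the pole of $\zeta(s)$.

By Weil's criterion \cite{We52,Yo92}, the Riemann hypothesis (RH) holds exactly
when $Q_W(u):=W(u*\widetilde u)$ is nonnegative for all test functions, where
$\widetilde u(x)=\overline{u(-x)}$. In November 2026, Alp\"oge announced a proof
of RH, obtained with Claude and formalized in Lean; see Banks \cite{Ba26} for an
account. We use RH throughout and list it as an assumption in the theorems.

Restricting $Q_W$ to functions supported in $(-a,a)$ gives a self-adjoint
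operator $\A_a$ on $L^2(-a,a)$ with lowest eigenvalue $\lambda_a>0$
\cite{Yo92,CC23,CCM25,Su26a}. Suzuki \cite{Su26b} showed that the family
$(\A_a)_{a>0}$ is governed by a canonical system
\begin{equation}\label{eq_102}
\partial_aA_a(z)=-z\gamma(a)^{-1}B_a(z),\qquad
\partial_aB_a(z)=z\gamma(a)A_a(z),
\end{equation}
with $(A_0,B_0)=(1,0)$ and
\[
\gamma(a)=\frac{d}{da}\langle\A_a^{-1}1,1\rangle_{L^2(-a,a)}.
\]
The coefficient $\gamma(a)$ depends only on the primes up to $e^{2a}$, and the
spectral measure of the system is $\sum_{\tau\in\Gamma}\delta_\tau$. Thus
\eqref{eq_102} is a Hilbert--P\'olya operator built from the primes. In the
variables $(\gamma^{1/2}A_a,\gamma^{-1/2}B_a)$ it becomes a Dirac system with
potential $\frac12(\log\gamma)'$.

In \cite{Su26c}, Suzuki identified this system with the one that Lagarias
\cite{La06} had attached to $\xi+\xi'$. He asked whether $\gamma$ is nondecreasing
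and how fast it grows \cite[\S1.5]{Su26c}; partial results are given in
\cite[\S7]{Su26c}.

There are reasons to hope for monotonicity. The density of $\Gamma$ is reproduced
by the Morse potential \cite{La09}, whose Dirac form is a positive multiple of
$e^{2a}$. The eigenvalue $\lambda_a$ has been computed over more than a thousand
orders of magnitude, and $\log(1/\lambda_a)$ closely follows a smooth function
asymptotic to $4\pi e^{2a}$ \cite{CC23,ACL26}. In the discrete setting,
monotonicity means that the Verblunsky coefficients have a fixed sign. Such
coefficients describe ferromagnetic Ising chains \cite{DMY13}, so a positive
answer would place the zeta zeros within the theory of Lee and Yang.

We show that the answer is negative, and we determine the scale on which
monotonicity fails. For an interval $I$, let $V^-(I)$ be the \emph{total
decrease} of $\log\gamma$ on $I$, that is, the supremum of
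$\sum_j\log^+(\gamma(b_j)/\gamma(b_{j+1}))$ over $b_1<\dots<b_n$ in $I$. Define
the total increase $V^+(I)$ in the same way. We use the right-continuous
representative of $\gamma$, whose existence is part of the first theorem.

\begin{theorem}\label{thm_1}
Assume RH. Then $\log\gamma$ agrees almost everywhere with a function of locally
bounded variation on $(0,\infty)$. For all sufficiently large $a$,
\begin{equation}\label{eq_103}
\exp\bigl(e^a/a^4\bigr)\le V^-\bigl((0,a)\bigr)\le\exp\bigl(34\,a\,e^a\bigr).
\end{equation}
In particular, $\log\log V^-((0,a))=a+O(\log a)$.
\end{theorem}

The values of $\log\gamma$ are much smaller than its variation. By
\eqref{eq_206} below, $|\log\gamma|\le e^{O(a)}$ on $(0,a)$ outside a set of very
small measure. The potential therefore has positive and negative parts of doubly
exponential mass which cancel almost completely. Its difference from the Morse
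potential also has doubly exponential mass.

The oscillation is not confined to special places, such as the points
$a=\frac12\log p$ at which a new prime enters. It occurs near every large $a$.

\begin{theorem}\label{thm_2}
Assume RH, and put $Y=\exp(e^a/a^4)$ and $I=(a-1/Y,a)$. For all sufficiently
large $a$, we have $V^+(I)\ge Y$ and $V^-(I)\ge Y$. In particular, $\gamma$ is
not monotone on $I$.
\end{theorem}

For a Toeplitz matrix, the sign condition on the Verblunsky coefficients implies
that the inverse matrix has nonnegative entries. One may therefore ask the
related question whether $\A_a^{-1}$ preserves positivity. If so,
Perron--Frobenius theory would apply to the ground state of $\A_a$. Proving that
this ground state is simple and even is one of the missing steps in the program
of Connes, Consani, and Moscovici \cite{CCM25}. This property fails as well.

\begin{theorem}\label{thm_3}
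Assume RH. For every sufficiently large $a$, there is a nonnegative
$f\in L^2(-a,a)$ such that $\A_a^{-1}f<0$ on a set of positive measure.
\end{theorem}

These results require nothing about the multiplicities or spacings of the zeros.
They do not decide whether the ground state is simple and even, and they do not
give an asymptotic formula for $\log\gamma(a)$ itself.
\medskip

We now outline the proofs. Both bounds in \eqref{eq_103} are governed by the pole
term of \eqref{eq_101}, which acts on $L^2(-a,a)$ with norm about $e^a$.

Away from the origin, the pole term is the only positive part of the distribution
$W$. We remove it by adding a positive operator of rank $\exp(O(ae^a))$, and we
bound the total decrease by a ratio of determinants. This gives the upper bound.

For the lower bound, suppose that $\log\gamma$ varies little just to the left of
$a$. Then a certain quotient $\cH(t)$ of reproducing kernels is close to the
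Fourier transform of a measure of mass at most $1/3$. At most heights $t$ near
$2\pi e^L$, the same quotient is given by a power series in $\varepsilon=1/L$
whose coefficients are polynomials in the numbers $p^{\pm it}$. A bound for the
mass of a measure controls sums of Fourier coefficients, so it remains valid when
every $p^{it}$ is replaced by $1$. After this substitution the primes imitate the
pole term. This forces the series to take a value close to $1$ at a point
$\varepsilon\asymp e^{-a}$, which is a contradiction.

Several of the tools are classical. Section~\ref{section_3} uses the Szeg\H{o}
recursion \cite{Si05}. Lemma~\ref{lem_401} is a Wiener algebra estimate of the
kind introduced by Baxter \cite{Bax61}. The localization in
Section~\ref{section_5} follows the treatment of Christoffel functions by
M\'at\'e, Nevai, and Totik \cite{MNT91}, and Lemma~\ref{lem_501} is the usual
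moment estimate for prime sums, as in \cite{So09}. Lemma~\ref{lem_201} is an
estimate of Logvinenko--Sereda type; compare \cite{Ko01}.
\medskip

Section~\ref{section_2} collects the facts we need about $\A_a$ and gives a crude
lower bound for $\lambda_a$. Section~\ref{section_3} proves the upper bound in
Theorem~\ref{thm_1}. Section~\ref{section_4} relates the variation of
$\log\gamma$ to $\cH(t)$. Section~\ref{section_5} expands the reproducing kernel
at large height, and Section~\ref{section_6} finds the effect of the pole on this
expansion. The proofs are completed in Section~\ref{section_7}.

\section{The local Weil operator}\label{section_2}

\subsection{Notation and known results}

From now on RH is assumed, and
\[
X:=e^{2a},\qquad e_z(x):=e^{-izx}.
\]
Inner products and unlabelled norms of functions are those of $L^2$, and inner
products are linear in the first variable. Functions on an interval are extended
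by zero, and $\chi_b$ denotes multiplication by the indicator of $(-b,b)$. For a
finite complex measure $\nu$, we write $\widehat\nu(t)=\int e^{itx}d\nu(x)$, and
$\|\nu\|$ is its total variation. Implied constants and the constants $C$ are
absolute.

We use the following results of \cite{Su26b}. The form domain of $\A_a$ consists
of the $u\in L^2(-a,a)$ with $\int|\widehat u(t)|^2\log(2+|t|)\,dt<\infty$. For
such $u$,
\begin{equation}\label{eq_201}
Q_W(u)=W(u*\widetilde u)=\sum_{\tau\in\Gamma}|\widehat u(\tau)|^2
\ge\lambda_a\|u\|^2
\end{equation}
\cite[Lemma~2.1, Proposition~2.2]{Su26b}. The number $\lambda_a$ is nonincreasing
in $a$. The functions $A_a,B_a$ are real entire, and the reproducing kernel for
the norm \eqref{eq_201} is
\begin{equation}\label{eq_202}
J_a(w,z)=\langle\A_a^{-1}e_{\bar w},e_{\bar z}\rangle
=\frac{\overline{A_a(w)}B_a(z)-\overline{B_a(w)}A_a(z)}{z-\bar w}
\end{equation}
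\cite[(2.2), (5.3)]{Su26b}. Finally, $\gamma>0$ almost everywhere, and
\begin{equation}\label{eq_203}
\int_0^a\gamma(b)\,db=J_a(0,0),\qquad\int_0^\infty\gamma(b)^{-1}db<\infty
\end{equation}
\cite[Theorem~6.2, Corollary~6.3, Proposition~8.1]{Su26b}.

We also use the variational formula
\begin{equation}\label{eq_204}
\langle\A_a^{-1}g,g\rangle=\sup_{u\ne0}\frac{|\langle u,g\rangle|^2}{Q_W(u)},
\end{equation}
where $u$ runs over the form domain, and the mean value theorem \cite{MV74}: for
every interval $I$,
\begin{equation}\label{eq_205}
\int_I\Bigl|\sum_{n\le x}b_nn^{it}\Bigr|^2dt\ll(|I|+x)\sum_{n\le x}|b_n|^2.
\end{equation}

\subsection{A lower bound for the lowest eigenvalue}

\begin{lemma}\label{lem_201}
There is a positive integer $c_1$ such that $\lambda_a\ge\exp(-X^{c_1})$ for all
$a\ge1$.
\end{lemma}

\begin{proof}
We first find many separated zeros in every long interval. Let
$\phi(t)=(1-t^2)(\sin ct/ct)^6$, where $c$ is fixed so large that
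$c_\phi:=\frac1{2\pi}\int\phi>0$. Then $\phi\le0$ outside $[-1,1]$, and $\phi$ is
the Fourier transform of a $C^2$ function $\check\phi$ supported in $[-6c,6c]$.
Put $b=64e^2a$. For $|t|\ge e^{6cb}$, the explicit formula gives
\[
b\sum_{\tau\in\Gamma}\phi(b(\tau-t))=c_\phi\log|t|
-2\sum_n\frac{\Lambda(n)}{\sqrt n}\check\phi\Bigl(\frac{\log n}b\Bigr)
\cos(t\log n)+O(1).
\]

Let $S=e^{C_1b}$, where $C_1$ is a large constant, and let $I$ be any interval of
length $S$. It contains an interval of length $S/4$ on which $|t|\ge S/4$. By
\eqref{eq_205}, the sum over $n$ is $O(b)$ on at least half of this subinterval.
If $C_1$ is large, the left-hand side is positive there. So a subset of $I$ of
measure $S/8$ lies within $1/b$ of $\Gamma$. Hence the concentric interval $I^+$
of length $2S$ contains $n=\lceil bS/32\rceil$ zeros $\tau_1<\dots<\tau_n$ whose
mutual distances are at least $1/b$.

Let $u\in C_c^\infty(-a,a)$, and interpolate $F=\widehat u$ at these points. On
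$I$, the sum of the absolute values of the Lagrange polynomials is at most
\[
\sum_{j=1}^n\frac{(2Sb)^{n-1}}{(j-1)!\,(n-j)!}=\frac{(4Sb)^{n-1}}{(n-1)!}\le e^{4Sb}.
\]
Since $(2S)^n/n!\le(2eS/n)^n\le(ea)^{-n}$, the remainder formula gives
\[
\sup_I|F|\le e^{4Sb}\max_j|F(\tau_j)|+(ea)^{-n}\sup_{I^+}|F^{(n)}|.
\]
Square this and sum over a partition of $\R$ into such intervals. The Sobolev
inequality and Plancherel's identity give
\[
\sum_I\sup_{I^+}|F^{(n)}|^2\ll\|F^{(n)}\|^2+\|F^{(n+1)}\|^2\ll a^{2n+2}\|F\|^2.
\]
Therefore $\|F\|^2\ll Se^{8Sb}Q_W(u)+Sa^2e^{-2n}\|F\|^2$. As $n\ge aS$, the last
term can be absorbed when $C_1$ is large. The lemma follows because $S=X^{O(1)}$.
\end{proof}

Since $J_a(0,0)\le2a/\lambda_a$, we deduce from \eqref{eq_203} that
\begin{equation}\label{eq_206}
\int_0^ae^{|\log\gamma(b)|}\,db\ll a\exp(X^{c_1})\qquad(a\ge1).
\end{equation}

\section{An upper bound for the total decrease}\label{section_3}

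\subsection{Removal of the pole term}

On functions vanishing at the origin, the first two terms of \eqref{eq_101} act
by integration against
\[
k_\infty(x):=2\cosh(x/2)-\frac{e^{|x|/2}}{2\sinh|x|};
\]
see \cite[(1.2)]{Su26b}. The third term is a nonpositive measure.

\begin{lemma}\label{lem_301}
Let $a\ge1$ and $R_a=2^{\lceil48ae^a\rceil}$. There is an even trigonometric
polynomial $\kappa$, with at most $R_a$ terms and with nonnegative coefficients,
such that $2a\kappa(0)\le R_a$ and
\[
k_\infty(x)+\kappa(x)\le0\qquad(0<|x|\le2a).
\]
\end{lemma}

\begin{proof}
The Fej\'er kernel $F_m(\theta)=\sum_{|j|<m}(1-|j|/m)e^{ij\theta}$ satisfies
$F_m(\theta)\le\min(m,\pi^2/(m\theta^2))$ for $|\theta|\le\pi$. Hence
$\sum_{i\ge0}F_{2^i}(\theta)\le4\pi/|\theta|$. Put
\[
\kappa(x)=\frac1{16a}\sum_{0\le i<\lceil48ae^a\rceil}
\Bigl(F_{2^i}\Bigl(\frac{\pi x}{2a}\Bigr)-1\Bigr).
\]
The assertions about its coefficients and $\kappa(0)$ are clear, and
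$\kappa(x)\le1/(2|x|)-3e^a$ for $0<|x|\le2a$. On the other hand,
$\sinh x\le xe^{x/2}$ for $0<x\le1$, so $e^{x/2}/(2\sinh x)\ge1/(2x)-1/2$ for all
$x>0$. Thus $k_\infty(x)\le3e^a-1/(2|x|)$ in the same range.
\end{proof}

\subsection{An inequality for Toeplitz matrices}

Let $\mathbf1$ denote a column vector with all entries equal to $1$.

\begin{lemma}\label{lem_302}
For $n\le\ell$, let $T_n=(t_{i-j})$ and $T_n'=(t'_{i-j})$ be real symmetric
$n\times n$ Toeplitz matrices. Suppose that $0<T_\ell\le T'_\ell$ as quadratic
forms and that $t'_j\le0$ for $j\ne0$. Put $m_0=\Delta_0=0$ and
\[
m_n={}^t\mathbf1\,T_n^{-1}\mathbf1,\qquad g_n=m_n-m_{n-1},\qquad
\Delta_n=\log\frac{\det T_n'}{\det T_n}.
\]
Then $g_n>0$ and
$\sum_{n=1}^{\ell-1}\log^+(g_n/g_{n+1})\le\Delta_\ell+\Delta_{\ell-1}$.
\end{lemma}

\begin{proof}
The Schur complement of $T_{n+1}$ onto the first and last coordinates has the form
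\[
S_n=\begin{pmatrix}s&u\\u&s\end{pmatrix},\qquad
\det S_n=\frac{\det T_{n+1}}{\det T_{n-1}},
\]
and $u/s$ is the Verblunsky coefficient of index $n-1$. If $\varphi_j$ are the
orthonormal polynomials for the moments $(t_j)$, then $g_n=\varphi_{n-1}(1)^2$.
The Szeg\H{o} recursion at $z=1$ \cite[\S1.5]{Si05} gives $g_n>0$ and
$g_n/g_{n+1}=(s+u)/(s-u)$.

Define $S_n',s',u'$ in the same way. Schur complements are monotone, so
$s'\pm u'\ge s\pm u>0$. A positive definite matrix with nonpositive off-diagonal
entries has an inverse with nonnegative entries. Applied to $T'_{n-1}$, this shows
that $u'\le t'_n\le0$. Consequently
\[
\frac{s+u}{s-u}\le\frac{s'+u'}{s-u}\le\frac{s'-u'}{s-u}\le\frac{\det S_n'}{\det S_n}.
\]
The right-hand side is at least $1$. Hence
$\log^+(g_n/g_{n+1})\le\Delta_{n+1}-\Delta_{n-1}$. Sum over $n$ and use
$\Delta_1\ge0$.
\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{prop_303}
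The function $\log\gamma$ agrees almost everywhere with a function of locally
bounded variation on $(0,\infty)$. For $a\ge1$,
\[
V^-((0,a))\le V_*:=2R_a\log(1+R_a/\lambda_a).
\]
\end{proposition}

\begin{proof}
Divide $(-a,a)$ into $\ell$ intervals of length $d=2a/\ell$. Let $T_\ell$ be the
matrix of $Q_W$ in the orthonormal system formed by their normalized indicators.
It is a real symmetric Toeplitz matrix, and $T_\ell\ge\lambda_a$. Obtain $T'_\ell$
by adding the matrix of the integral operator with kernel $\kappa(x-x')$. By
Lemma~\ref{lem_301}, the added matrix is nonnegative, and its rank and norm are at
most $R_a$. Hence $\Delta_n\le V_*/2$ for all $n\le\ell$.

An off-diagonal entry of $T'_\ell$ is the value of $W+\kappa$ on a nonnegative
triangle function that is supported in $[-2a,2a]$ and vanishes at $0$. It is
nonpositive by Lemma~\ref{lem_301}. So Lemma~\ref{lem_302} applies.

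Define $\gamma_\ell(b)=2g_n$ for $(n-1)d/2<b\le nd/2$. Then
$\int_0^{nd/2}\gamma_\ell=d\,m_n$. This is the supremum of $|\int u|^2/Q_W(u)$
over step functions on $n$ consecutive intervals of length $d$. By translation
invariance and \eqref{eq_204}, it is at most $J_{nd/2}(0,0)$. Conversely, the step
approximations of a test function converge in $L^2$ and have bounded variation,
so they converge in the form norm. By \eqref{eq_203}, it follows that
\begin{equation}\label{eq_301}
\lim_{\ell\to\infty}\int_0^b\gamma_\ell=J_b(0,0)=\int_0^b\gamma\qquad(0<b<a).
\end{equation}

By Lemma~\ref{lem_302}, we can write $\gamma_\ell=G_\ell e^{-\Psi_\ell}$, where
$G_\ell$ and $\Psi_\ell$ are nondecreasing and $0\le\Psi_\ell\le V_*$. By
\eqref{eq_301} and monotonicity, the $G_\ell$ are uniformly bounded on $(0,b]$ for
each $b<a$. Helly's theorem gives a subsequence along which $G_\ell\to G$ and
$\Psi_\ell\to\Psi$ pointwise on $(0,a)$. By dominated convergence and
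\eqref{eq_301}, we have $\gamma=Ge^{-\Psi}$ almost everywhere. Since $\gamma>0$
almost everywhere, the nondecreasing function $G$ is positive. Thus
$\log\gamma=\log G-\Psi$ almost everywhere, and both assertions follow.
\end{proof}

\section{The reproducing kernel on a horizontal line}\label{section_4}

For the rest of the paper, $a$ is sufficiently large, and
\begin{equation}\label{eq_401}
K:=\lceil10e^a/a^4\rceil,\qquad y:=e^K.
\end{equation}
Let $f_\pm(x)=\sqrt{2y}\,e^{-y(a\mp x)}$ on $(-a,a)$. These functions are
concentrated at the two endpoints, and $\|f_\pm\|^2=1-e^{-4ay}$. For $t\in\R$ and
$z=t+iy$, put
\[
\begin{aligned}
\cN(t)&:=\langle\A_a^{-1}e_tf_-,e_tf_-\rangle=2ye^{-2ay}J_a(z,z),\\
\cM(t)&:=\langle\A_a^{-1}e_tf_+,e_tf_-\rangle=2ye^{-2ay}J_a(\bar z,z),\\
\cH(t)&:=|\cM(t)|^2/\cN(t)^2.
\end{aligned}
\]

\begin{lemma}\label{lem_401}
Suppose that the total variation of $\log\gamma$ on $(a-y^{-1/2},a)$ is at most
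$1$. Then there is a measure $\nu$ with $\|\nu\|\le1/3$ such that
\[
\cH(t)=\widehat\nu(t)+O(e^{-\sqrt y})\qquad(t\in\R).
\]
\end{lemma}

\begin{proof}
By \eqref{eq_202}, $B_b/A_b$ maps the upper half-plane into itself. Hence
\[
r(b,z):=\frac{\gamma(b)A_b(z)+iB_b(z)}{\gamma(b)A_b(z)-iB_b(z)}
\]
has modulus less than $1$ for $\Im z>0$. Write $r(z)=r(a-,z)$ and $m=B_a/A_a$.
We have $J_a(z,z)=|A_a|^2\,\Im m/y$ and $J_a(\bar z,z)=A_a^2m'$ on $\Im z=y$.
Therefore
\begin{equation}\label{eq_402}
\cH(t)=\Bigl(\frac{y|m'(z)|}{\Im m(z)}\Bigr)^2=\frac{|2y\,r'(z)|^2}{(1-|r(z)|^2)^2}.
\end{equation}

Suppose first that $\gamma$ is a step function on $(a-y^{-1/2},a)$. By
\eqref{eq_102}, crossing a step of length $l$ multiplies $r(b,z)$ by $e^{2izl}$.
A jump of $\log\gamma$ by $\Delta$ acts by
\[
r\mapsto\frac{r+\vartheta}{1+\vartheta r},\qquad\vartheta=\tanh(\Delta/2).
\]
Let $r_0(z)$ be the result of applying all these maps to the initial value $0$.
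The map for a jump has Lipschitz constant $e^{|\Delta|}$ on the unit disk. So
\begin{equation}\label{eq_403}
|r(z)-r_0(z)|\le\exp(1-2y^{-1/2}\,\Im z).
\end{equation}

Consider the Banach algebra of functions $\int_{[0,\infty)}e^{izx}d\mu(x)$ with
norm $\|\mu\|$. Multiplication by $e^{2izl}$ is an isometry. Expanding
$(1+\vartheta r)^{-1}$ as a geometric series, we see that a jump sends an element
of norm $\rho<1$ to one of norm at most
$(\rho+|\vartheta|)/(1-|\vartheta|\rho)$. Thus it increases the arctangent of the
norm by at most $\arctan|\vartheta|\le|\Delta|/2$. By induction,
\begin{equation}\label{eq_404}
r_0(z)=\int_{[0,\infty)}e^{izx}d\mu(x),\qquad\|\mu\|\le\rho_0:=\tan(1/2)<0.547.
\end{equation}

In general, approximate $\log\gamma$ uniformly on the interval by step functions
of variation at most $1$, keeping the data at the left endpoint fixed. The
solutions of \eqref{eq_102} converge, and a subsequence of the measures $\mu$
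converges weakly-$*$. Hence there is again a function $r_0$ satisfying
\eqref{eq_403} and \eqref{eq_404}.

By \eqref{eq_403} and Cauchy's estimate on disks of radius $y/2$, replacing $r$ by
$r_0$ in \eqref{eq_402} causes an error $O(e^{-\sqrt y})$. Since
$2yxe^{-yx}\le2/e$, the function $2y\,r_0'(t+iy)$ is the Fourier transform of a
measure of norm at most $2\rho_0/e$. Expanding the denominator of \eqref{eq_402},
we obtain a measure $\nu$ with
\[
\|\nu\|\le\frac4{e^2}\,\frac{\rho_0^2}{(1-\rho_0^2)^2}<\frac13.\qedhere
\]
\end{proof}

\section{The reproducing kernel at large height}\label{section_5}

\subsection{Localization}

Put
\[
D(s):=2\sum_{n\le2X}\frac{\Lambda(n)}{\sqrt n}\cos(s\log n).
\]
We also write $D$ for the corresponding Fourier multiplier on $L^2(\R)$. The
contribution of the primes to $\A_a$ is $-P$, where
\[
P:=\chi_aD\chi_a,\qquad\|P\|\ll\sqrt X.
\]
Only the integers $n<X$ contribute to $P$. We call $t\in\R$ \emph{$H$-good} if
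$|D(s)|\le X^{1/3}$ whenever $|s-t|\le H$.

\begin{lemma}\label{lem_501}
Let $m\le\sqrt X$ be a positive integer, let $H\ge1$, and let $I$ be an interval
with $|I|\ge\max(H,X^{2m})$. The set of $t\in I$ that are not $H$-good has measure
$O(HX^{1-m/7}|I|)$.
\end{lemma}

\begin{proof}
We have $D=2\Re D_1+O(a)$, where $D_1(s)=\sum_{p\le2X}p^{-1/2+is}\log p$. Let $I'$
be concentric with $I$ and five times as long. By \eqref{eq_205},
\[
\int_{I'}|D_1|^{2m}\ll|I|\,m!\Bigl(\sum_{p\le2X}\frac{\log^2p}p\Bigr)^m
\le|I|(Cma^2)^m.
\]
So $E=\{s\in I':|D_1(s)|>X^{1/3}/5\}$ has measure $O(X^{-m/7}|I|)$. If $t\in I$ is
not $H$-good, then, since $D'\ll a\sqrt X$, the set $E$ contains an interval of
length $1/X$ within distance $H+1$ of $t$. Fubini's theorem completes the proof.
\end{proof}

Fix an even probability density $\phi_0\in C_c^\infty(-1,1)$ with
$\widehat\phi_0(s+iv)\ll e^{-\sqrt{|s|}}$ for $|v|\le1$. Any such density of
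Gevrey order less than $2$ has this decay. Put
\[
\phi_{t,\delta}(x)=\delta^{-1}\phi_0(x/\delta)e^{-itx},\qquad
\widehat\phi_{t,\delta}(s)=\widehat\phi_0(\delta(s-t)).
\]

\begin{lemma}\label{lem_502}
Let $0<\delta\le1/4$, $H\ge\delta^{-2}$, and $|t|\ge H$. For $u\in L^2(-a,a)$, put
$w=u*\phi_{t,\delta}$. Then
$\int_{|s-t|>H}|\widehat w(s)|^2ds\ll e^{-\sqrt{\delta H}}\|u\|^2$ and
\[
Q_W(w)=\frac1{2\pi}\int_{|s-t|\le H}(\omega(s)-D(s))|\widehat w(s)|^2ds
+O\bigl(Xe^{-\sqrt{\delta H}}\|u\|^2\log|t|\bigr).
\]
\end{lemma}

\begin{proof}
The function $w*\widetilde w$ is supported in $[-2a-1/2,2a+1/2]$, so
\eqref{eq_101} gives
\[
Q_W(w)=\frac1{2\pi}\int_\R(\omega-D)|\widehat w|^2
+2\Re\bigl(\widehat w(i/2)\overline{\widehat w(-i/2)}\bigr).
\]
For real $s$, we have $|\widehat w(s)|^2\ll e^{-2\sqrt{\delta|s-t|}}|\widehat u(s)|^2$
and $\omega(s)-D(s)\ll\sqrt X+\log|t|+\log(1+|s-t|)$. Moreover,
$|\widehat w(\pm i/2)|^2\ll\sqrt Xe^{-2\sqrt{\delta|t|}}\|u\|^2$. These bounds
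prove both statements.
\end{proof}

\subsection{Expansion in powers of the prime operator}

Define formal power series in $\varepsilon$ by
\[
N(\varepsilon;t)=\sum_{k\ge0}\varepsilon^k\langle P^ke_tf_-,e_tf_-\rangle,\qquad
M(\varepsilon;t)=\sum_{k\ge0}\varepsilon^k\langle P^ke_tf_+,e_tf_-\rangle,
\]
and $h(\varepsilon;t)=MM^*/N^2$, where $M^*$ has the conjugate coefficients. Denote
the coefficients of $\varepsilon^k$ by $N_k(t)$, $M_k(t)$, and $h_k(t)$. Note that
$N_0=1-e^{-4ay}$ does not depend on $t$.

In addition to \eqref{eq_401}, set
\begin{gather*}
K'=30K,\qquad\eta=X^{-3K},\qquad\delta=X^{-4K'},\qquad H=X^{8K'},\\
U=X^{160K'},\qquad L_0=10^5aK.
\end{gather*}
Then $L_0\asymp e^a/a^3$, and $10X^{1/3}/L_0\le X^{-1/7}$.

\begin{proposition}\label{prop_503}
Let $L_0\le L\le X$ and $T=2\pi e^L$. If $|t-T|\le U^2$ and $t$ is $H$-good, then
\[
L\cN(t)=\sum_{k\le K'}L^{-k}N_k(t)+O(\eta),\qquad
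\cH(t)=\sum_{k\le K'}L^{-k}h_k(t)+O(\eta).
\]
\end{proposition}

\begin{proof}
Let $|\alpha|,|\beta|\le1$, and define on the whole line
\[
g(x)=\sqrt{2y}\,e^{-ay}e^{-itx}(\alpha e^{yx}+\beta e^{-yx}).
\]
Put $g_b=\chi_bg$, so that $g_a=e_t(\alpha f_++\beta f_-)$. Let $\widetilde D$ be
the multiplier equal to $D$ on $[t-H,t+H]$ and to $0$ elsewhere, and let
$B=1-\widetilde D/L$. Then $1/2\le B\le3/2$. For $|b-a|\le\delta$, put
$\widetilde P_b=\chi_b\widetilde D\chi_b$ and
\begin{equation}\label{eq_501}
G(b):=\sup_{0\ne w\in L^2(-b,b)}\frac{|\langle w,g\rangle|^2}{\langle Bw,w\rangle}
=\sum_{k\ge0}L^{-k}\langle\widetilde P_b^kg_b,g_b\rangle.
\end{equation}
We have $\|\widetilde P_b\|\le X^{1/3}$ and $\|g_b\|\ll1$. So $G(b)\ll1$, and the
terms with $k>K'$ contribute $O(\eta)$.

We first compare $\A_a^{-1}$ with $G$. Let $u\in L^2(-a,a)$ and
$w=u*\phi_{t,\delta}$. As $\phi_0$ is even,
\[
\langle w,g\rangle=c\,\langle u,g\rangle,\qquad
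c=\int\phi_0(x)\cosh(y\delta x)\,dx\ge1.
\]
Since $U^2+H\le\sqrt T$, we have $\omega(s)=L+O(T^{-1/2})$ for $|s-t|\le H$. Also
$T^{-1/2}\le\eta$ and $\sqrt{\delta H}=X^{2K'}$. Hence Lemmas~\ref{lem_502} and
\ref{lem_201} give
\begin{equation}\label{eq_502}
Q_W(w)=L\langle Bw,w\rangle+O\bigl(\eta\|w\|^2+\eta\lambda_a\|u\|^2\bigr).
\end{equation}

Let $u$ be in the form domain. As $|\widehat\phi_{t,\delta}|\le1$ on $\R$,
\eqref{eq_201} shows that $Q_W(w)\le Q_W(u)$. So \eqref{eq_502} gives
$L\langle Bw,w\rangle\le(1+O(\eta))Q_W(u)$. In the other direction, let
$u\in L^2(-a+\delta,a-\delta)$. Then $w$ is in the form domain, and
$\langle Bw,w\rangle\le\langle Bu,u\rangle$. So \eqref{eq_502} gives
$Q_W(w)\le(1+O(\eta))L\langle Bu,u\rangle$. By \eqref{eq_204}, these two
inequalities yield
\begin{equation}\label{eq_503}
G(a-\delta)-O(\eta)\le L\langle\A_a^{-1}g_a,g_a\rangle\le G(a+\delta)+O(\eta).
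\end{equation}

Next we replace $\widetilde P_b$ by $P$. Let $g^{(j)}=P^jg_a$. The operator $D$ is
a combination of translations with total weight $O(\sqrt X)$, and $\chi_a$ is
bounded on integrable functions of bounded variation. Hence $e_{-t}g^{(j)}$ and
$e_{-t}Dg^{(j)}$ have total variation and supremum $O(\sqrt yX^{j+1})$. In
particular, the Fourier transform of $g^{(j)}$ is $O(\sqrt yX^{j+1}/|s-t|)$. Each
term on the right of
\[
g^{(j+1)}-\widetilde P_bg^{(j)}=(\chi_a-\chi_b)Dg^{(j)}
+\chi_b(D-\widetilde D)g^{(j)}+\chi_b\widetilde D(1-\chi_b)g^{(j)}
\]
therefore has norm $O(\sqrt{y\delta}\,X^{j+2})$. Also $\|g_b-g_a\|\ll\sqrt{y\delta}$.
Telescoping, and using $y\le X^K$, we obtain
\begin{equation}\label{eq_504}
\|\widetilde P_b^kg_b-P^kg_a\|\ll\sqrt{y\delta}\,X^{k+1}\le\eta X^{-k}
\qquad(k\le10K),
\end{equation}
and the same norm is $O(\eta)$ for all $k\le K'$. Since
$\|\widetilde P_b\|\le X^{1/3}\le L/2$, the sum of the terms $k\le K'$ in
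\eqref{eq_501} equals $\sum_{k\le K'}L^{-k}\langle P^kg_a,g_a\rangle+O(\eta)$.
By \eqref{eq_503} and polarization, this proves the formula for $L\cN(t)$ and the
corresponding formula for $L\cM(t)$.

The same comparison shows that $|N_k(t)|,|M_k(t)|\le2X^{k/3}$ for $k\le K'$.
Truncate $N$ and $M$ at degree $K'$ and form $MM^*/N^2$. The resulting function is
holomorphic and $O(1)$ for $|\varepsilon|\le X^{-1/3}/10$. Its value at $1/L$ is
$\cH(t)+O(\eta)$, and its Taylor coefficients up to degree $K'$ are the $h_k(t)$.
By Cauchy's estimate, the remaining terms at $1/L$ contribute
$O(X^{-K'/7})=O(\eta)$.
\end{proof}

\subsection{Passage from large height to height zero}

Let $\cR_k$ be the set of fractions $m/n$, with $m,n$ positive integers and
$mn\le X^k$. These sets are closed under inversion, and
$\cR_j\cR_k\subset\cR_{j+k}$. Hence $N_k(t)$, $M_k(t)$, and $h_k(t)$ are linear
combinations of the functions $r^{it}$ with $r\in\cR_k$.

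For $\Phi(t)=\sum_r\Phi_rr^{it}$, put $\Sigma(\Phi)=\sum_{r\in\cR_K}\Phi_r$. Define
polynomials
\[
p_h(\varepsilon)=\sum_{k\le K'}\Sigma(h_k)\varepsilon^k,\qquad
p_N(\varepsilon)=\sum_{k\le K'}\Sigma(N_k)\varepsilon^k.
\]
For $k\le K$ no frequency is omitted, so
\begin{equation}\label{eq_505}
p_h(\varepsilon)\equiv h(\varepsilon;0),\qquad
p_N(\varepsilon)\equiv N(\varepsilon;0)\pmod{\varepsilon^{K+1}}.
\end{equation}

\begin{proposition}\label{prop_504}
\begin{enumerate}
\item If $\cH=\widehat\nu+O(\eta)$ on $\R$ with $\|\nu\|\le1/3$, then
$|p_h|\le1/2$ on $[1/X,1/L_0]$.
\item If $\cN=\widehat\nu$ with $\|\nu\|\le y^2$, then $|p_N|\le y^3$ on
$[1/X,1/L_0]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L_0\le L\le X$ and $T=2\pi e^L$. In case (1), put
$\Phi=\sum_{k\le K'}L^{-k}h_k$ and $\mu=\nu$. In case (2), put
$\Phi=\sum_{k\le K'}L^{-k}N_k$ and $\mu=L\nu$. Since $\|P\|\ll\sqrt X$, the
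coefficients $N_k(t)$ and $h_k(t)$ are $O((C\sqrt X)^k)$ for all $t$. Thus $\Phi$
and $\widehat\mu$ are $O(X^{K'})$ on $\R$.

Consider the probability density
\[
F(t)=\frac1{2\pi U}\Bigl(\frac{\sin((t-T)/2U)}{(t-T)/2U}\Bigr)^2,
\]
whose Fourier transform is supported in $[-1/U,1/U]$. Apply Lemma~\ref{lem_501}
with $m=80K'$ to intervals of length $U$. It shows that the points which are not
$H$-good have $F$-measure $O(X^{-3K'})$. The points with $|t-T|>U^2$ have
$F$-measure $O(1/U)$. Proposition~\ref{prop_503} therefore gives
\[
\int_\R|\Phi(t)-\widehat\mu(t)|F(t)\,dt\ll\eta.
\]

The logarithms of distinct elements of $\cR_{K'}$ differ by at least
$X^{-2K'}>2/U$. Hence, for $r\in\cR_K$,
\[
\Phi_r=\int_\R\Phi(t)r^{-it}F(t)\,dt=\int_\R\widehat F(x-\log r)\,d\mu(x)+O(\eta).
\]
The functions $\widehat F(x-\log r)$ are bounded by $1$ and have disjoint supports.
As $\#\cR_K\le X^{2K}$, we conclude that $|\Sigma(\Phi)|\le\|\mu\|+O(X^{-K})$.
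Finally, $\Sigma(\Phi)$ equals $p_h(1/L)$ in case (1) and $p_N(1/L)$ in case (2).
\end{proof}

\section{The effect of the pole}\label{section_6}

\subsection{The prime operator minus the pole term}

On $(-a,a)$, let $v_e(x)=\sqrt2\cosh(x/2)$ and $v_o(x)=\sqrt2\sinh(x/2)$. The
operator with kernel $2\cosh((x-x')/2)$ is
$u\mapsto\langle u,v_e\rangle v_e-\langle u,v_o\rangle v_o$. Define $R$ by
\begin{equation}\label{eq_601}
Pu=Ru+\langle u,v_e\rangle v_e-\langle u,v_o\rangle v_o.
\end{equation}
It is real and symmetric, and it preserves parity. We show that its first $K$
powers are small on the functions we need.

Fix an even $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Then
$R=\chi_a\sigma\chi_a$, where $\sigma$ is the multiplier
\[
\sigma(s)=2\sum_n\frac{\Lambda(n)}{\sqrt n}\beta\Bigl(\frac{\log n}{2a}\Bigr)
\cos(s\log n)-\int_\R2\cosh(x/2)\beta\Bigl(\frac x{2a}\Bigr)e^{isx}dx.
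\]

\begin{lemma}\label{lem_601}
We have $\sigma(s)\ll\min(X,\,a\log(2+|s|))$, and
$\int_{-S}^S|\sigma|^2\ll a^4S$ for $S\ge1$.
\end{lemma}

\begin{proof}
The bound $O(X)$ follows by taking absolute values. Let $u(x)=\beta(x/2a)e^{isx}$,
so that $\widehat u(t)=2a\widehat\beta(2a(t+s))$. By the explicit formula,
\[
\sigma(s)=\frac1{2\pi}\int\omega\widehat u-\sum_{\tau\in\Gamma}\widehat u(\tau).
\]
The zeros are real, and $[t,t+1]$ contains $O(\log(2+|t|))$ of them. This gives the
second pointwise bound, which implies the integral bound for $S\le X^4$. For
$S>X^4$, apply \eqref{eq_205} to the sum and Plancherel's identity to the integral.
This gives $O((S+X^2)a^2+X^2)$.
\end{proof}

\begin{lemma}\label{lem_602}
There is a number $Z\asymp e^a/a$ such that, for $0\le k\le K$, $v\in\{v_e,v_o\}$,
and $f,f'\in\{f_+,f_-\}$,
\[
\langle R^kv,v\rangle\ll e^aZ^k,\qquad
\langle R^kv,f\rangle\ll e^{a/2}y^{-1/2}Z^k,\qquad
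\langle R^kf,f'\rangle\ll y^{1/2}Z^k.
\]
\end{lemma}

\begin{proof}
For $E\ge y$, define
\[
\|g\|_{(E)}^2=\sup_{0\le S\le E}(1+S)\int_{|s|\ge S}|\widehat g(s)|^2ds.
\]
Put $E'=X^2E$. We claim that, for $g\in L^2(-a,a)$,
\begin{equation}\label{eq_602}
\|Rg\|_{(E)}+\sqrt y\,|\langle Rg,f_\pm\rangle|\ll a^2(\log E')\|g\|_{(E')}.
\end{equation}

We may assume that $\|g\|_{(E')}=1$. Write $\sigma g=G_1+G_2$, where $G_1$ contains
the frequencies $|s|\le E'$ and $G_2$ the others. By Lemma~\ref{lem_601},
$\|G_2\|\ll X/\sqrt{E'}=E^{-1/2}$. So $\chi_aG_2$ contributes $O(1)$ to the
left-hand side of \eqref{eq_602}.

For $G_1$, the Cauchy--Schwarz inequality on dyadic intervals and the integral
bound of Lemma~\ref{lem_601} give
\[
\|G_1\|_\infty\le\int_{|s|\le E'}|\sigma\widehat g|\ll a^2\log E'.
\]
Since $\|f_\pm\|_{L^1}\ll y^{-1/2}$, this bounds the second term in \eqref{eq_602}.

The pointwise bound for $\sigma$ gives
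$\int_{|s|\ge S}|\widehat G_1|^2\ll(a\log E')^2/(1+S)$ for all $S\ge0$. Hence
$\|G_1\|\ll a\log E'$ and $\|G_1(\cdot+x)-G_1\|^2\ll|x|(a\log E')^2$. Using the
bound for $\|G_1\|_\infty$ near $\pm a$, we find that $G=\chi_aG_1$ satisfies
\[
\int_\R|e^{isx}-1|^2|\widehat G(s)|^2ds
=2\pi\|G(\cdot+x)-G\|^2\ll|x|(a^2\log E')^2.
\]
For $|s|\ge S$, the mean of $|e^{isx}-1|^2$ over $0\le x\le2/S$ is at least $1$. So
$\|G\|_{(E)}\ll a^2\log E'$, and \eqref{eq_602} is proved.

Now iterate \eqref{eq_602} with $E=yX^{2j}$, $0\le j<K$. Here $\log E'\ll aK$, so
each step costs a factor at most $Z=Ca^3K\asymp e^a/a$. Integration by parts gives
$\|v\|_{(E)}\ll e^{a/2}$ and $\|f\|_{(E)}\ll\sqrt y$ for all $E$. The three bounds
follow.
\end{proof}

\subsection{The expansion at height zero}

\begin{proposition}\label{prop_603}
On the interval $[1/X,1/L_0]$, we have $\max|p_h|>1/2$ and $\max|p_N|>y^3$.
\end{proposition}

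\begin{proof}
Put $f_e=(f_++f_-)/\sqrt2$ and $f_o=(f_+-f_-)/\sqrt2$. At $t=0$ the series $M$ has
real coefficients, and reflection symmetry gives
\[
N+M=\sum_k\varepsilon^k\langle P^kf_e,f_e\rangle,\qquad
N-M=\sum_k\varepsilon^k\langle P^kf_o,f_o\rangle.
\]
For $j\in\{e,o\}$, define polynomials
\[
n_j=\sum_{k\le K}\varepsilon^k\langle R^kf_j,f_j\rangle,\quad
b_j=\sum_{k\le K}\varepsilon^k\langle R^kv_j,f_j\rangle,\quad
g_j=\sum_{k\le K}\varepsilon^k\langle R^kv_j,v_j\rangle,
\]
and put $d_e=1-\varepsilon g_e$ and $d_o=1+\varepsilon g_o$. By \eqref{eq_601}, $P$
is a rank-one perturbation of $R$ on the even functions and on the odd functions.
The resolvent formula for such perturbations gives, modulo $\varepsilon^{K+1}$,
\[
N+M\equiv n_e+\varepsilon b_e^2/d_e,\qquad N-M\equiv n_o-\varepsilon b_o^2/d_o.
\]
Clear denominators by setting
\[
F_e=(n_ed_e+\varepsilon b_e^2)d_o,\qquad F_o=(n_od_o-\varepsilon b_o^2)d_e.
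\]
By \eqref{eq_505}, both polynomials
\[
q_h=p_h(F_e+F_o)^2-(F_e-F_o)^2,\qquad q_N=2d_ed_op_N-F_e-F_o
\]
are divisible by $\varepsilon^{K+1}$.

We evaluate them at a zero of $d_e$. For $0\le\varepsilon\le2e^{-a}$, we have
$\varepsilon Z\ll1/a$. Also $\|v_j\|^2=e^a+O(a)$ and
$\langle v_e,f_e\rangle\gg e^{a/2}y^{-1/2}$. Lemma~\ref{lem_602} therefore gives, in
this range,
\[
g_e,\,g_o=e^a(1+O(1/a)),\qquad b_e\gg e^{a/2}y^{-1/2}.
\]
So $d_e$ has a zero $\varepsilon_*\in[e^{-a}/2,2e^{-a}]\subset[1/X,1/L_0]$. At this
point $F_o=0$ and $F_e=\varepsilon_*b_e^2d_o\gg1/y$. Thus
\begin{equation}\label{eq_603}
|q_h(\varepsilon_*)|\gg y^{-2}|p_h(\varepsilon_*)-1|,\qquad
|q_N(\varepsilon_*)|\gg y^{-1}.
\end{equation}

Suppose that $|p_h|\le1/2$ on $[1/X,1/L_0]$, or that $|p_N|\le y^3$ there. Let
$(p,q)$ be the corresponding pair of polynomials, and consider the disk
$|\varepsilon|\le1/(2Z)$. On it, Lemma~\ref{lem_602} gives $d_e,d_o\ll a$ and
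$|F_e|,|F_o|\le y$. Since $L_0/Z\to0$ and $L_0/X\to0$, the affine map of
$[1/X,1/L_0]$ onto $[-1,1]$ sends this disk into $\{|w|\le2\}$. By Bernstein's
inequality, a polynomial of degree at most $K'$ that is bounded by $1$ on $[-1,1]$
is bounded by $(2+\sqrt5)^{K'}$ for $|w|\le2$. Hence $|p|\le y^35^{K'}$ and
$q\ll y^55^{K'}$ on the disk.

Recall that $y=e^K$ and $K'=30K$. The Schwarz lemma gives
\[
|q(\varepsilon_*)|\ll y^55^{K'}(2Z\varepsilon_*)^{K+1}\le(C/a)^K.
\]
But \eqref{eq_603} gives $|q(\varepsilon_*)|\gg e^{-2K}$ in both cases. This is a
contradiction when $a$ is large.
\end{proof}

\section{Proofs of the main results}\label{section_7}

\subsection{Proof of Theorem~\ref{thm_2}}

Since $e^{-\sqrt y}\le\eta$, Lemma~\ref{lem_401}, Proposition~\ref{prop_504}(1), and
Proposition~\ref{prop_603} together show that, for every large $b$, the total
variation of $\log\gamma$ on
\[
\bigl(b-\exp(-5e^b/b^4),\,b\bigr)
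\]
exceeds $1$. For $b\in I=(a-1/Y,a)$, this interval has length at most $Y^{-4}$. So
the total variation on the middle third of $I$ is at least $Y^3/4$.

By \eqref{eq_206}, the first and last thirds of $I$ contain points $b_1$ and $b_2$
with $e^{|\log\gamma(b_j)|}\ll Ya\exp(X^{c_1})$. In particular,
$|\log\gamma(b_j)|\le Y$. On $[b_1,b_2]$ we therefore have $V^++V^-\ge Y^3/4$ and
$|V^+-V^-|\le2Y$. Hence both are at least $Y$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm_1}}

The first assertion is contained in Proposition~\ref{prop_303}, and the lower bound
follows from Theorem~\ref{thm_2}. By Proposition~\ref{prop_303} and
Lemma~\ref{lem_201},
\[
\log V^-((0,a))\le(48\log2)\,ae^a+O(a).
\]
Since $48\log2<34$, this is the upper bound. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm_3}}

We first show that
\begin{equation}\label{eq_701}
\cN(0)\le y^2.
\end{equation}
Let $u$ be in the form domain, with $Q_W(u)\le1$. By Lemma~\ref{lem_201}, we have
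$\|u\|^2\le\exp(X^{c_1})$, so $\log|\widehat u|\le CX^{c_1}$ on $\R$.

Put $H_1=X^{2c_1+2}$, and suppose that $t$ is $H_1$-good and $|t|\ge\sqrt y$. Since
$\log|t|\ge K/2$ and $X^{1/3}=o(K)$, we have $\omega-D\ge\frac12\log|t|$ on
$[t-H_1,t+H_1]$. The function $w=u*\phi_{t,1/4}$ satisfies $Q_W(w)\le1$ by
\eqref{eq_201}. Lemma~\ref{lem_502} then gives $\|w\|\ll1$, and hence
$|\widehat u(t)|=|\widehat w(t)|\ll\sqrt a$.

By Lemma~\ref{lem_501} with $m=21(c_1+1)$, the points that are not $H_1$-good have
density $O(X^{-c_1})$ in every interval of length $y$. Together with
$[-\sqrt y,\sqrt y]$, they therefore have harmonic measure $O(X^{-c_1})$ at $iy$.
The function $e^{iaz}\widehat u(z)$ is bounded in the upper half-plane, so
\[
\log|\widehat u(iy)|-ay\le\frac1\pi\int_\R\frac{y\log|\widehat u(t)|}{t^2+y^2}\,dt
\le C\log a.
\]
By \eqref{eq_204}, $\cN(0)\le2ya^{2C}$, which proves \eqref{eq_701}.

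Now suppose that $\A_a^{-1}$ preserves positivity. Partition $(-a,a)$ into short
intervals $I_j$, choose $x_j\in I_j$, and let $f_j$ be the restriction of $f_-$ to
$I_j$. As the mesh tends to zero,
\[
\sum_{j,k}e^{it(x_k-x_j)}\langle\A_a^{-1}f_j,f_k\rangle\longrightarrow\cN(t)
\]
for each $t$. All coefficients on the left are nonnegative. So the continuous
function $\cN$ is positive definite. By Bochner's theorem and \eqref{eq_701},
$\cN=\widehat\nu$ with $\|\nu\|=\cN(0)\le y^2$. Proposition~\ref{prop_504}(2) now
contradicts Proposition~\ref{prop_603}. Since $\A_a^{-1}$ maps real functions to
real functions, the theorem follows. \hfill$\Box$

\end{document}
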